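\documentclass[leqno,12pt]{article}
\title{Separable Integer Partition Classes\\ by Division with Remainder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\maketitle

\begin{abstract}
Andrews' general theorem on separable integer partition classes is proved by
one division with remainder. The theorem needs a hypothesis missing from its
original statement, and we give the necessary and sufficient one. Short proofs
of its principal applications follow, including a proof of the refined Schur
theorem that uses no $q$-series identity.
\end{abstract}

\section{Introduction}\label{s1}

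Our purpose is to simplify the proof of the main theorem of Andrews' paper
\cite{SIP}. That theorem extends the familiar explanation of the series
\begin{equation}\label{1.1}
\sum_{n\ge0}\frac{q^{n^2}}{(q;q)_n},\qquad\text{where}\quad
(A;q)_n=\prod_{j=0}^{n-1}(1-Aq^j),
\end{equation}
in which the numerator records a smallest admissible partition and the
denominator records what may be added to it.

We write a partition with $n$ parts as a vector $x=(x_1,\dots,x_n)$ with
$0<x_1\le\dots\le x_n$. Following \cite{SIP}, a set of partitions is a
\emph{separable integer partition (SIP) class with modulus $k$} if it has a
subset, the \emph{basis}, with two properties for each $n\ge1$. First, only
finitely many basis elements have $n$ parts. Second, the members of the class
with $n$ parts are exactly the vectors
\begin{equation}\label{1.2}
\beta+\pi,\qquad \beta\text{ in the basis},\quad \pi\in(k\Z)^n,\quad
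0\le\pi_1\le\dots\le\pi_n,
\end{equation}
and each arises from just one pair $(\beta,\pi)$.

The main theorem \cite[Th.~1]{SIP} asserts that lower bounds on parts and on
gaps, depending on residues modulo $k$, define an SIP class with an explicit
basis. (Statements and numbers quoted from \cite{SIP} are those of the 2020
arXiv version.) It is proved there by induction on the number of parts. In
section~\ref{s2} we replace the induction by a formula for $\pi$, valid for
every integer vector. Existence, uniqueness, the converse and the size of the
basis are all read from this formula. The assertion in \cite{SIP} turns out to
be false for some parameters. We prove it in every case in which it is true,
and disprove it in all the others.

Sections~\ref{s3}--\ref{s6} treat the four principal applications. In
\cite{SIP} each is handled by sorting the basis by largest part and verifying
$q$-binomial solutions of the resulting recurrences, and that procedure remains
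in use \cite{DGL}. We shall not need it. The saving is greatest for the two
longest arguments of \cite{SIP}, those for Schur's theorem (section~\ref{s4})
and for partitions with $n$ copies of $n$ (section~\ref{s6}). All proofs below
are self-contained.

\section{General Theory}\label{s2}

Fix $k\ge1$, positive integers $c_1,\dots,c_k$ with $c_r\equiv r\pmod k$, and
nonnegative integers $d_1,\dots,d_k$. For any integer $m\equiv r\pmod k$, put
$c(m)=c_r$ and $d(m)=d_r$. Andrews' class $\PP$ consists of the partitions
satisfying
\begin{align}
\label{2.1} x_i&\ge c(x_i) &&(1\le i\le n),\\
\label{2.2} x_i-x_{i-1}&\ge d(x_i) &&(2\le i\le n),
\end{align}
and his proposed basis $\BB$ consists of those satisfying
\begin{equation}\label{2.3}
\beta_1=c(\beta_1),\qquad
d(\beta_i)\le\beta_i-\beta_{i-1}<d(\beta_i)+k\quad(2\le i\le n).
\end{equation}
Let $\PP^*$ be defined like $\PP$, but with \eqref{2.1} required only for
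$i=1$. Since $c_r>0$ and $d_r\ge0$, an integer vector meeting any of these three
sets of conditions is automatically a partition.

The claim of \cite[Th.~1]{SIP} is that $\PP$ is always an SIP class with
modulus $k$ and basis $\BB$. But take $k=2$, $c_1=1$, $c_2=4$ and $d_1=d_2=0$.
Then $\PP$ is the set of partitions with no part equal to $2$, while $\BB$
contains $(1,2)$. The correct statement is the following.

\begin{theorem}\label{t1}
\emph{(i)} $\PP^*$ is an SIP class with modulus $k$ and basis $\BB$. For each
sequence of $n$ residues modulo $k$, exactly one element of $\BB$ has parts with
those residues.

\emph{(ii)} If
\begin{equation}\label{2.4}
c_s<c_r+d_s+k\qquad\text{for all } 1\le r,s\le k,
\end{equation}
then $\PP=\PP^*$, so $\PP$ is an SIP class with modulus $k$ and basis $\BB$. If
\eqref{2.4} fails, no choice of basis makes $\PP$ an SIP class with modulus $k$.
\end{theorem}

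\begin{proof}
(i) For $x\in\Z^n$ define the \emph{excesses}
$$
e_1(x)=x_1-c(x_1),\qquad e_i(x)=x_i-x_{i-1}-d(x_i)\quad(2\le i\le n).
$$
Then $x\in\PP^*$ means that all $e_i(x)\ge0$. Since $k$ divides $e_1(x)$, the
condition $x\in\BB$ means that all $e_i(x)$ lie in $[0,k)$.

Let $\pi\in(k\Z)^n$ and $\pi_0=0$. Subtracting $\pi$ from $x$ changes no residue,
so $e_i(x-\pi)=e_i(x)-(\pi_i-\pi_{i-1})$. By division with remainder,
\begin{equation}\label{2.5}
x-\pi\in\BB\quad\Longleftrightarrow\quad
\pi_i-\pi_{i-1}=k\left\lfloor\frac{e_i(x)}{k}\right\rfloor
\quad(1\le i\le n).
\end{equation}
Thus every $x\in\Z^n$ is uniquely $\beta+\pi$ with $\beta\in\BB$ and
$\pi\in(k\Z)^n$. In other words, $\BB$ has one element for each of the $k^n$
residue sequences. Moreover, \eqref{2.5} shows that $0\le\pi_1\le\dots\le\pi_n$
if and only if all $e_i(x)\ge0$, that is, if and only if $x\in\PP^*$.

(ii) Assume \eqref{2.4} and let $x\in\PP^*$. For $i\ge2$,
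$$
x_i\ge x_1+d(x_i)\ge c(x_1)+d(x_i)>c(x_i)-k.
$$
As $x_i\equiv c(x_i)\pmod k$, this gives $x_i\ge c(x_i)$. Hence $\PP^*=\PP$.

Suppose instead that $c_s\ge c_r+d_s+k$. Then $(c_r,c_s)$ and $(c_r+k,c_s)$ lie
in $\PP$. Both must belong to any basis, because in a decomposition \eqref{1.2}
of either one, \eqref{2.1} applied to $\beta$ forces $\pi_2=0$ and so $\pi=0$.
But
$$
(c_r,c_s)+(k,k)=(c_r+k,c_s)+(0,k),
$$
so uniqueness fails.
\end{proof}

For example, let $k=3$, $(c_1,c_2,c_3)=(1,2,3)$ and $(d_1,d_2,d_3)=(3,3,4)$. The
partition $(4,12,16,26)$ has excesses $3,4,1,7$. Rounded down to multiples of
$3$ these are $3,3,0,6$, so $\pi=(3,6,6,12)$ and $\beta=(1,6,10,14)$.

\begin{remark}
The decomposition is necessarily the one Andrews builds inductively. Passing to
successive differences is a classical device, and minimal partitions with a
prescribed sequence of colors belong to the Alladi--Gordon method of weighted
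words \cite{AG}. Closest to \eqref{2.5} is the description of the
G\"ollnitz--Gordon case by Dhar, Goswami and Li \cite[Sec.~2]{DGL}, who remove
columns of width $2$ from the Young diagram until the gaps are minimal. The
quotients in \eqref{2.5} count such columns.
\end{remark}

Condition \eqref{2.4} holds whenever the $c_r$ are $k$ consecutive integers in
some order. This is so in sections~\ref{s3}--\ref{s5}, and hence the
applications made in \cite{SIP} are unaffected by the correction.

\begin{corollary}\label{c2}
Let $B_n$ be the generating function for the elements of $\BB$ with $n$ parts,
with $B_0=1$. The generating function for $\PP^*$, and for $\PP$ when
\eqref{2.4} holds, is
$$
\sum_{n\ge0}\frac{B_n}{(q^k;q^k)_n}.
$$
\end{corollary}

\begin{proof}
For any vector, with $x_0=0$,
\begin{equation}\label{2.6}
x_1+\dots+x_n=\sum_{i=1}^n(n-i+1)(x_i-x_{i-1}).
\end{equation}
In \eqref{1.2} the differences $\pi_i-\pi_{i-1}$ range independently over the
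nonnegative multiples of $k$. So the vectors $\pi$ are generated by
$1/(q^k;q^k)_n$, and Theorem~\ref{t1} gives the result.
\end{proof}

Theorem~\ref{t1} also tells us how to find $B_n$. The residues of a basis
element may be chosen freely, they determine its gaps, and \eqref{2.6} then
gives its size.

\section{G\"ollnitz--Gordon}\label{s3}

G\"ollnitz \cite{Gol} and Gordon \cite{Gor} considered the partitions whose gaps
are at least $2$, and at least $4$ between even parts. These form the class
$\PP$ with $k=2$, $(c_1,c_2)=(1,2)$ and $(d_1,d_2)=(2,3)$.

\begin{theorem}\label{t3}
The generating function for these partitions is
\begin{equation}\label{3.1}
\sum_{n\ge0}\frac{q^{n^2}(-q;q^2)_n}{(q^2;q^2)_n}.
\end{equation}
\end{theorem}

\begin{proof}
For $\beta\in\BB$, let $\epsilon_i$ be $1$ if $\beta_i$ is even and $0$ if it is
odd. By \eqref{2.3}, $\beta_1=1+\epsilon_1$ and
$\beta_i-\beta_{i-1}=2+\epsilon_{i-1}+\epsilon_i$ for $i\ge2$. By \eqref{2.6},
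$$
\beta_1+\dots+\beta_n=n^2+\sum_{i=1}^n(2n-2i+1)\epsilon_i.
$$
The $\epsilon_i$ are free, so $B_n=q^{n^2}(-q;q^2)_n$. Now apply
Corollary~\ref{c2}.
\end{proof}

\begin{remark}
This is \cite[eq.~(3.10)]{SIP}, the series half of Theorem~5 there. The
evaluation of \eqref{3.1} as an infinite product is classical and independent
of the SIP theory, and we do not reprove it.
\end{remark}

\section{Schur's Theorem}\label{s4}

A \emph{Schur partition} has all gaps at least $3$, with no two multiples of $3$
differing by exactly $3$. These partitions form the class $\PP$ of the example
following Theorem~\ref{t1}. Give a part $m$ the weight $uq^m$, $vq^m$ or $uvq^m$
according as $m\equiv1$, $2$ or $0\pmod 3$, and give a partition the product of
the weights of its parts. The following refinement of Schur's theorem
\cite{Sch} is due to Alladi and Gordon \cite{AG}.

\begin{theorem}\label{t4}
The sum of the weights of all Schur partitions is
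\begin{equation}\label{4.1}
(-uq;q^3)_\infty(-vq^2;q^3)_\infty.
\end{equation}
\end{theorem}

\begin{remark}
The decomposition \eqref{1.2} preserves residues, so Corollary~\ref{c2} holds
with these weights. Thus \eqref{4.1} also equals $\sum_n B_n/(q^3;q^3)_n$, with
$B_n$ now weighted. This is \cite[Th.~11]{SIP}, where $vq^2$ is misprinted as
$vq$.
\end{remark}

\begin{proof}
Put $a=uq$, $b=vq^2$ and $t=q^3$. The parts $3j+1$, $3j+2$, $3j+3$ then have
weights $at^j$, $bt^j$, $abt^j$, and we may work in $\Z[a,b][[t]]$. Let $f_n(a)$
be the total weight of the Schur partitions with $n$ parts, and let
$F(a,b)=\sum_{n\ge0}f_n(a)$.

Subtracting $(0,3,\dots,3n-3)$ preserves residues. It maps the Schur partitions
with $n$ parts bijectively onto the partitions with $n$ parts in which no
multiple of $3$ is repeated. Hence $f_n(a)$ is $t^{\binom n2}$ times the
coefficient of $z^n$ in
$$
H(a,z)=\frac{(-abz;t)_\infty}{(az;t)_\infty(bz;t)_\infty}.
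$$
Comparing the first factors of the products, we have
\begin{align*}
(1-az)H(a,z)&=(1+abz)H(at,z),\\
H(a,tz)&=(1-bz)H(at,z).
\end{align*}
Add $a$ times the second equation to the first:
\begin{equation}\label{4.2}
(1-az)H(a,z)+aH(a,tz)=(1+a)H(at,z).
\end{equation}
Take the coefficient of $z^n$ and multiply by $t^{\binom n2}$. With $f_{-1}=0$,
this gives
$$
f_n(a)+a\bigl(t^nf_n(a)-t^{n-1}f_{n-1}(a)\bigr)=(1+a)f_n(at).
$$
When we sum over $n\ge0$, the terms in the large parentheses telescope to zero,
leaving
\begin{equation}\label{4.3}
F(a,b)=(1+a)F(at,b).
\end{equation}
Now $H$, and therefore $F$, is symmetric in $a$ and $b$. Using \eqref{4.3} $N$
times in each variable, we get
$$
F(a,b)=(-a;t)_N(-b;t)_N\,F(at^N,bt^N).
$$
The last factor is congruent to $F(0,0)=1$ modulo $t^N$. Letting $N\to\infty$
yields \eqref{4.1}.
\end{proof}

\begin{remark}
Removing a staircase is a standard step, used in the bijective proofs of
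Bressoud \cite{Bre} and of Alladi and Gordon \cite{AG}. Expanding the three
products in $H$ would turn $F$ into the triple sum of the key identity of
\cite{AG}. The shortest earlier proof of that identity known to us is Alladi's
\cite[Sec.~2]{AA}, which uses Euler's expansion twice and the finite
$q$-binomial theorem once. Equation \eqref{4.2} makes it unnecessary either to
derive the triple sum or to evaluate it. Andrews \cite{A67,A68} proved Schur's
theorem by solving second order recurrences and $q$-difference equations,
whereas \eqref{4.3} is of first order and displays the product directly.
Functional equations in the color variables occur in Dousse's work on
Siladi\'c's theorem \cite{Dou}, and telescoping proofs of partition identities
are studied in general by Bartholdi \cite{Bar}.
\end{remark}

\section{Glasgow Mod 8}\label{s5}

Next take $k=2$, $(c_1,c_2)=(3,2)$ and $(d_1,d_2)=(3,0)$. The partitions in
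$\PP$ are now those with no part $1$ in which every odd part exceeds its
predecessor, if it has one, by at least $3$. The partition theorem below is from
\cite{A67}, and the series is from \cite[Sec.~5]{SIP}.

\begin{theorem}\label{t5}
The generating function for these partitions is
\begin{equation}\label{5.1}
1+\sum_{n\ge1}\frac{q^{2n}(1+q^{2n-1})(-q^3;q^4)_{n-1}}{(q^2;q^2)_n}
=\frac{(-q^3;q^4)_\infty}{(q^2;q^2)_\infty}.
\end{equation}
Consequently they are equinumerous with the partitions into parts congruent to
$0$, $2$, $3$, $4$ or $7$ modulo $8$.
\end{theorem}

\begin{proof}
For $\beta\in\BB$, let $\epsilon_i$ be $1$ if $\beta_i$ is odd and $0$ if it is
even. By \eqref{2.3}, $\beta_1=2+\epsilon_1$ and
$\beta_i-\beta_{i-1}=\epsilon_{i-1}+3\epsilon_i$ for $i\ge2$. By \eqref{2.6},
$$
\beta_1+\dots+\beta_n=2n+(2n-1)\epsilon_1+\sum_{i=2}^n(4n-4i+3)\epsilon_i.
$$
Hence $B_n=q^{2n}(1+q^{2n-1})(-q^3;q^4)_{n-1}$ for $n\ge1$, and
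Corollary~\ref{c2} gives the series.

We sum it as Andrews does. Put $T_n=(-q^3;q^4)_n/(q^2;q^2)_n$. Since
$$
q^{2n}(1+q^{2n-1})=(1+q^{4n-1})-(1-q^{2n}),
$$
the $n$th term is $T_n-T_{n-1}$, and \eqref{5.1} follows. The last assertion
comes from $(-q^3;q^4)_\infty=(q^6;q^8)_\infty/(q^3;q^4)_\infty$.
\end{proof}

\section{Partitions with $n$ copies of $n$}\label{s6}

In these partitions \cite{AgA}, a part is a pair $(m,j)$ with $1\le j\le m$, and
its size is $m$. List the parts $(m_1,j_1),\dots,(m_N,j_N)$ in ascending
lexicographic order. The \emph{weighted differences} of successive parts are the
numbers $m_i-m_{i-1}-j_i-j_{i-1}$.

\begin{theorem}\label{t6}
Let $r\ge-1$. The partitions with $N$ parts in which $m_1=j_1$ and all weighted
differences equal $r$ are generated by
\begin{equation}\label{6.1}
\frac{q^{N^2+r\binom N2}}{(q;q^2)_N}.
\end{equation}
The partitions with $N$ parts in which all weighted differences are at least $r$
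are generated by
\begin{equation}\label{6.2}
\frac{q^{N^2+r\binom N2}}{(q;q^2)_N(q;q)_N}.
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{6.1} is \cite[Th.~20]{SIP}. Summing \eqref{6.2} over $N$ gives
\cite[Cor.~25]{SIP}, where $r$ is misprinted as $4$. Earlier work of Agarwal
treats that sum \cite{Ag86} and the mock theta function arising from \eqref{6.1}
when $r=0$ \cite{Ag04}.
\end{remark}

\begin{proof}
As in section~\ref{s2}, introduce the excesses
$$
e_1=m_1-j_1,\qquad e_i=m_i-m_{i-1}-j_i-j_{i-1}-r\quad(2\le i\le N).
$$
The first family is defined by all $e_i=0$, and the second by all $e_i\ge0$.
Conversely, arbitrary integers $j_i\ge1$ and $e_i\ge0$ determine the $m_i$. With
$m_0=0$ they satisfy $m_i-m_{i-1}\ge j_i$, because $j_{i-1}+r\ge0$ for $i\ge2$.
So the $m_i$ increase strictly and $m_i\ge j_i$, and we have a partition listed
in the correct order. By \eqref{2.6} its size is
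$$
r\binom N2+\sum_{i=1}^N(2N-2i+1)j_i+\sum_{i=1}^N(N-i+1)e_i.
$$
Setting all $e_i=0$ and summing the geometric series in the $j_i$ gives
\eqref{6.1}. Summing over the $e_i$ as well gives \eqref{6.2}.
\end{proof}

\section{Conclusion}\label{s7}

We close with two comments on the scope of the argument.

First, the proof of Theorem~\ref{t1}(i) used only that the lower bounds on the
gaps are nonnegative integers determined by residues. It therefore stands
unchanged if the bound on the $i$th gap depends on $i$ and on the residues of
all the parts.

Second, the decomposition preserves the residue sequence. We may thus keep any
set of residue sequences, discard the others, and still have an SIP class. For
instance, take $k=2$, $(c_1,c_2)=(1,2)$ and $d_1=d_2=1$, and keep the sequences
that begin with an even part and never have two odd parts in succession. The
result is the class arising from billiard trajectories, which Andrews
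\cite[Sec.~9]{SIP} singles out as lying beyond his general theorem.

\end{document}
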